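\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\asym}{asym}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{Maximally Asymmetric Conference Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

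\begin{abstract}
The degree of asymmetry of a graph is the least number of edges that have to be added or deleted to create a non-trivial automorphism. In 1963 Erd\H{o}s and R\'enyi proved that it is at most $(n-1)/2$ for a graph on $n$ vertices, and they conjectured that no graph attains this bound. We show that the bound is attained whenever $n$ is the fourth power of a sufficiently large odd prime power, and by $2^{(1-o(1))\sqrt n}$ non-isomorphic graphs. In the same graphs, every isomorphism between induced subgraphs on more than $(n+1)/2$ vertices is an identity map. This is also best possible, and the only previously known examples have $37$ vertices. The graphs are obtained by selecting half of the directions of a suitable affine plane at random. Our main tool, which applies to every affine plane of odd order, says that a map that nearly preserves adjacency in such a graph nearly preserves directions.
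\end{abstract}

\section{Introduction}

A graph is \emph{asymmetric} if the identity is its only automorphism. There are two natural ways to measure how far a graph $G$ on $n\geq 2$ vertices is from having a symmetry: we may change edges, or we may disregard vertices. The \emph{degree of asymmetry} $\asym(G)$ is the least number of edge insertions and deletions that turn $G$ into a graph with a non-trivial automorphism. The \emph{asymmetric depth} $\dep(G)$ is $n-r$, where $r$ is the largest number for which some isomorphism between two $r$-vertex induced subgraphs of $G$ moves a vertex.

Both measures are limited by transpositions. For distinct vertices $u$ and $v$, let $\Delta_{uv}$ be the number of other vertices that are adjacent to exactly one of them. We can exchange $u$ and $v$ after changing $\Delta_{uv}$ edges, and also after disregarding $\Delta_{uv}$ vertices. The average of the numbers $\Delta_{uv}$ is at most $(n-1)/2$, and therefore
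\begin{equation}\label{eq:upper}
\asym(G)\leq \frac{n-1}{2}\qquad\text{and}\qquad \dep(G)\leq \frac{n-1}{2}.
\end{equation}

The first inequality is due to Erd\H{o}s and R\'enyi~\cite{ER}, who also showed that almost all graphs have degree of asymmetry $(1/2-o(1))n$. Equality requires $\Delta_{uv}=(n-1)/2$ for all pairs, which means that $G$ is a conference graph. The conference graphs that Erd\H{o}s and R\'enyi could construct were Paley graphs, whose degree of asymmetry is zero, and they conjectured that equality never holds. We refer to Jones~\cite[Section~8.2]{Jones} for an account of the conjecture. Extremal questions on the degree of asymmetry were later taken up by Shelah~\cite{Shelah} and by Spencer~\cite{Spencer}.\footnote{We have not been able to consult Spencer's paper on the maximum degree of asymmetry, and so we cannot compare our result on $\asym(G)$ with it in detail. We know of no earlier graph with $\asym(G)=(n-1)/2$.} Quantitative forms of asymmetry have also been established for random regular graphs~\cite{KSV} and have found applications in property testing~\cite{GW}.

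The second inequality was recently proved by Jajcayov\'a and Pastorek~\cite{JP}. Again, equality is possible only for conference graphs. By a computation of about six core-years they found a graph on $37$ vertices which, together with its complement, attains the bound. They ask how rare such graphs are.

The difficulty in both problems is that two requirements conflict. Conference graphs satisfy exact equations, and their standard constructions are algebraic and come with many automorphisms. Moreover, removing the automorphisms is not enough. For instance, there are asymmetric conference graphs on $25$ and on $29$ vertices, but none of them has asymmetric depth $(n-1)/2$, see~\cite{JP}. One also has to exclude all maps that are symmetries only approximately, or only on half of the vertices.

\paragraph*{Results.}
We show that both bounds in~\eqref{eq:upper} are attained for infinitely many~$n$, and by the same graphs. In particular, the conjecture of Erd\H{o}s and R\'enyi is false. More precisely, let $s$ be a sufficiently large odd prime power and $n=s^4$. There are at least $2^{(1-o(1))\sqrt n}$ non-isomorphic conference graphs $G$ on $n$ vertices such that
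\begin{enumerate}
\item $\asym(G)=\dep(G)=(n-1)/2$,
\item every isomorphism between induced subgraphs on more than $(1/4+o(1))n$ vertices is a restriction of the identity or of a transposition, and
\item every permutation that moves $h$ vertices changes the adjacency of $\Omega(hn)$ pairs.
\end{enumerate}
The last property says that $G$ is $\Omega(n)$-robustly self-ordered in the sense of Goldreich and Wigderson~\cite{GW}. The formal statement is Theorem~\ref{thm:main}. Deleting a vertex gives the exact maximum of both measures for the even orders $s^4-1$ as well (Corollary~\ref{cor:even}).

\paragraph*{Techniques.}
We start from the net graphs of Bose~\cite{Bose} and Bruck~\cite{Bruck}. Select half of the directions of an affine plane of odd order $q$, and join two points if the line through them has a selected direction. Every selection gives a conference graph, so we may select at random. However, this provides only about $q$ random bits, while more than $(q^2)!$ maps have to be controlled.

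Our transfer theorem (Theorem~\ref{thm:transfer}) bridges this gap. It states that for almost every selection, and for all maps simultaneously, at least about half of the pairs whose direction is changed also have their adjacency changed. In the proof we compress the relevant information on a map, and on the selection itself, to $o(q)$ bits. For this we use Maurey's sampling argument~\cite{Pisier}. Taking a union bound over such short descriptions is in the spirit of the method of Kleitman and Winston~\cite{KW}.

The second ingredient is a plane in which every large map without fixed points changes many directions (Theorem~\ref{thm:plane}). We take one of Andr\'e's translation planes~\cite{Andre}, but we use an ordinary line in place of the translation axis as the line at infinity. The resulting plane shares seven eighths of its lines with the Desarguesian plane. The shared lines force a map that preserves most directions to agree with a Desarguesian dilatation on a large set, and the remaining lines rule out every such dilatation.

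\section{Preliminaries}

All graphs are finite and simple. We write $I$ for the identity matrix and $J$ for the all-ones matrix. For a real matrix $M$ we denote the largest absolute value of an entry by $\|M\|_{\max}$.

\paragraph*{Partial maps.}
A \emph{partial injection} of a set $V$ is an injective map $\varphi\colon U\to V$ with $U\subseteq V$. Its \emph{rank} is $|U|$. Its matrix $\Pi_\varphi$ is the $V\times V$ matrix with entry~$1$ in the positions $(u,\varphi(u))$ for $u\in U$ and entry $0$ elsewhere. A \emph{partial automorphism} of a graph is a partial injection of its vertex set that preserves adjacency and non-adjacency. It is \emph{non-trivial} if it moves a vertex.

\paragraph*{Affine planes.}
Let $\cA$ be an affine plane of odd order $q$. We denote its point set by $V$ and set $n\coloneqq|V|=q^2$. The $q^2+q$ lines have $q$ points each and fall into $q+1$ parallel classes, called \emph{directions}. We write $D$ for the set of directions, and $\dir(u,v)$ for the direction of the line through distinct points $u$ and $v$. Asymptotic notation refers to $q\to\infty$, and it is uniform over all planes. We need the following standard consequence of a variance computation.

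\begin{lemma}\label{lem:mixing}
Let $U\subseteq V$ and let $\cL$ be a set of lines. The number of ordered pairs of distinct points of $U$ that are joined by a line in $\cL$ is $|\cL|\,|U|^2/n+O(q^{7/2})$.
\end{lemma}
\begin{proof}
Summing over all lines, we have $\sum_L|L\cap U|=(q+1)|U|$ and $\sum_L|L\cap U|^2=|U|^2+q|U|$. Hence
\[
\sum_L\Bigl(|L\cap U|-\frac{|U|}{q}\Bigr)^2=q|U|-\frac{|U|^2}{q}\leq q^3 .
\]
By the triangle inequality, $(\sum_{L\in\cL}|L\cap U|^2)^{1/2}$ differs by at most $q^{3/2}$ from $|\cL|^{1/2}|U|/q$, which is $O(q^2)$. It remains to square and to subtract $\sum_{L\in\cL}|L\cap U|=O(q^3)$.
\end{proof}

\paragraph*{Signings and conference graphs.}
A \emph{signing} is a map $\sigma\colon D\to\{-1,1\}$. It is \emph{balanced} if $\sum_d\sigma(d)=0$. The graph $G_\sigma$ has vertex set $V$, and distinct points $u$ and $v$ are adjacent if $\sigma(\dir(u,v))=1$. For $d\in D$ let $A_d$ be the $0$-$1$ matrix that indicates the pairs of distinct points with direction $d$, and set
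\[
S_\sigma\coloneqq\sum_{d\in D}\sigma(d)A_d .
\]
Thus $S_\sigma$ has entry $1$ for edges, $-1$ for non-edges, and $0$ on the diagonal. A \emph{conference graph} is a strongly regular graph with parameters $(n,\frac{n-1}{2},\frac{n-5}{4},\frac{n-1}{4})$.

\begin{lemma}[see \cite{Bose,Bruck}]\label{lem:conference}
If $\sigma$ is balanced, then $S_\sigma^2=nI-J$, and $G_\sigma$ is a conference graph with $\Delta_{uv}=(n-1)/2$ for all distinct $u,v\in V$.
\end{lemma}
\begin{proof}
Set $J_d\coloneqq A_d+I$. Then $J_d^2=qJ_d$, $J_dJ_{d'}=J$ for $d\neq d'$, and $\sum_dJ_d=qI+J$. Since $\sigma$ is balanced, $S_\sigma=\sum_d\sigma(d)J_d$ and $\sum_{d\neq d'}\sigma(d)\sigma(d')=-(q+1)$. Therefore $S_\sigma^2=q(qI+J)-(q+1)J=nI-J$. The entry of $S_\sigma^2$ in position $(u,v)$ is $n-2-2\Delta_{uv}$, so $\Delta_{uv}=(n-1)/2$. As all degrees equal $(q+1)(q-1)/2=(n-1)/2$, the parameters follow.
\end{proof}

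We say that \emph{almost all} balanced signings have a property if the proportion of exceptions is at most $\exp(-\Omega(q))$. The implied constant may depend on a fixed parameter such as $\eta$ or $\eps$. A uniformly random signing is balanced with probability at least $1/(q+2)$. So it suffices to prove such a bound for independent uniform signs.

\paragraph*{Probabilistic tools.}
We use two classical inequalities.

\begin{theorem}[\cite{Hoeffding}]\label{thm:hoeffding}
Let $x_1,\dots,x_m\in[-b,b]$ have mean $\mu$, and let $Y$ be the mean of $k$ of them, drawn uniformly without replacement. For $t>0$ we have $\Pr(|Y-\mu|\geq t)\leq2\exp(-kt^2/(2b^2))$.
\end{theorem}

\begin{theorem}[\cite{McDiarmid}]\label{thm:mcdiarmid}
Let $Y$ be a function of $m$ independent random variables whose value changes by at most $b$ if one variable is changed. For $t>0$ we have $\Pr(Y\geq\E Y+t)\leq\exp(-2t^2/(mb^2))$.
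\end{theorem}

\section{The transfer theorem}\label{sec:transfer}

In this section $\cA$ is an arbitrary affine plane of sufficiently large odd order $q$, and $k\coloneqq\lceil q^{9/10}\rceil$. Note that $k\leq q$ and $k\ln q=o(q)$.

\begin{definition}[Twisted pairs and errors]
Let $\varphi\colon U\to V$ be a partial injection. An ordered pair $(u,v)$ of distinct points of $U$ is \emph{twisted} if $\dir(u,v)\neq\dir(\varphi(u),\varphi(v))$. It is an \emph{error} with respect to a signing $\sigma$ if $S_\sigma(u,v)\neq S_\sigma(\varphi(u),\varphi(v))$. We denote the number of twisted pairs by $\tw(\varphi)$ and the number of errors by $\err_\sigma(\varphi)$.
\end{definition}

Every error is twisted, and a twisted pair is an error for half of all signings. Our goal is a lower bound on $\err_\sigma(\varphi)$ that holds for all $\varphi$ at once. We begin with the sampling argument.

\begin{lemma}\label{lem:sampling}
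Let $m\geq k$ and let $X_1,\dots,X_m$ be real $V\times V$ matrices with $\|X_i\|_{\max}\leq b$. There is a set $T$ of $k$ indices such that
\[
\Bigl\|\sum_{i=1}^mX_i-\frac mk\sum_{i\in T}X_i\Bigr\|_{\max}\leq4mb\sqrt{\frac{\ln q}{k}} .
\]
\end{lemma}
\begin{proof}
Choose $T$ uniformly at random. By Theorem~\ref{thm:hoeffding}, each of the $q^4$ entries violates the bound with probability at most $2q^{-8}$.
\end{proof}

It is essential that the family in the next lemma depends neither on the map nor on the signings.

\begin{lemma}[Compression]\label{lem:compression}
There is a family $\cM$ of $\exp(O(k\ln q))$ matrices, depending only on $\cA$, such that for all signings $\sigma,\sigma'$ and every partial injection $\varphi\colon U\to V$ some $M\in\cM$ satisfies
\[
\|S_\sigma\Pi_\varphi S_{\sigma'}-M\|_{\max}\leq nq^{-1/5}.
\]
\end{lemma}
\begin{proof}
Set $\lambda\coloneqq(q+1)/k$, so that $1\leq\lambda\leq2q^{1/10}$. We apply Lemma~\ref{lem:sampling} three times.

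First, $S_\sigma\Pi_\varphi S_{\sigma'}$ is the sum of the $q+1$ matrices $\sigma(d)A_d\Pi_\varphi S_{\sigma'}$. Their entries have absolute value at most $q$, since each row of $A_d$ contains $q-1$ ones. We obtain a set $D_1$ of $k$ directions and the approximation $S_1\Pi_\varphi S_{\sigma'}$, where
\[
S_1\coloneqq\lambda\sum_{d\in D_1}\sigma(d)A_d .
\]
The matrices $A_d$ have disjoint supports, so $\|S_1\|_{\max}\leq\lambda$.

Second, $S_1\Pi_\varphi S_{\sigma'}$ is the sum of the $q+1$ matrices $\sigma'(d)S_1\Pi_\varphi A_d$, whose entries have absolute value at most $\lambda q$. We obtain a set $D_2$ of $k$ directions and the approximation $S_1\Pi_\varphi S_2$, where $S_2\coloneqq\lambda\sum_{d\in D_2}\sigma'(d)A_d$.

Third, $S_1\Pi_\varphi S_2=\sum_{v\in V}X_v$, where $X_v(u,w)\coloneqq S_1(u,v)S_2(\varphi(v),w)$ for $v\in U$ and $X_v\coloneqq0$ otherwise. Here $\|X_v\|_{\max}\leq\lambda^2$. We obtain a restriction $\tau$ of $\varphi$ of rank at most $k$ and the approximation
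\[
M\coloneqq\frac nk\,S_1\Pi_\tau S_2 .
\]

Each of the three steps changes every entry by
\[
O\bigl(n\lambda^2\sqrt{(\ln q)/k}\bigr)=O\bigl(nq^{-1/4}\sqrt{\ln q}\bigr),
\]
so the total change is at most $nq^{-1/5}$. There are at most $(2q+2)^k$ possibilities for each of $S_1$ and $S_2$, and at most $(n^2+1)^k$ possibilities for $\tau$. We let $\cM$ consist of all the resulting matrices $M$.
\end{proof}

For a signing $\sigma$, a partial injection $\varphi\colon U\to V$, and points $u,w\in V$ we set
\[
Z_\varphi(u,w)\coloneqq\sum_v\sigma(\dir(u,v))\,\sigma(\dir(w,\varphi(v))),
\]
where the sum is over all $v\in U$ with $v\neq u$, $\varphi(v)\neq w$, and $\dir(u,v)\neq\dir(w,\varphi(v))$. Dropping the last condition adds only terms equal to $1$. Hence
\begin{equation}\label{eq:ZleK}
Z_\varphi(u,w)\leq(S_\sigma\Pi_\varphi S_\sigma)(u,w).
\end{equation}
It also follows directly from the definitions that
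\begin{equation}\label{eq:Zsum}
\sum_{u\in U}Z_\varphi(u,\varphi(u))=\tw(\varphi)-2\err_\sigma(\varphi).
\end{equation}
We call a set $W\subseteq V\times V$ \emph{$C$-sparse} if it has at most $C$ elements in each row and in each column.

\begin{lemma}\label{lem:concentration}
Fix $\eta>0$ and $C\geq1$. Let $W$ be $C$-sparse and let $\tau$ be a partial injection of rank at most $k$. For a uniformly random signing we have
\[
\Pr\Bigl(\sum_{(u,w)\in W}|Z_\tau(u,w)|\geq\eta nk\Bigr)\leq\exp(-\Omega(q)),
\]
uniformly in $W$ and $\tau$.
\end{lemma}
\begin{proof}
Denote the sum by $Y$ and the domain of $\tau$ by $T$. Let $a_d(u)$ be the number of $v\in T\setminus\{u\}$ with $\dir(u,v)=d$. For fixed $u$ and $w$ we can write
\[
Z_\tau(u,w)=\sum_{d\neq d'}a_{dd'}\,\sigma(d)\sigma(d')
\]
with integers $a_{dd'}\geq0$ that do not depend on $\sigma$ and satisfy $\sum_{d'}a_{dd'}\leq a_d(u)$. The products $\sigma(d)\sigma(d')$ for different unordered pairs $\{d,d'\}$ are orthonormal. Thus
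\[
\E Z_\tau(u,w)^2=\sum_{\{d,d'\}}(a_{dd'}+a_{d'd})^2\leq2\sum_{d\neq d'}a_{dd'}^2\leq2\sum_da_d(u)^2 .
\]
The sum $\sum_u\sum_da_d(u)^2$ counts the triples $(u,v,v')\in V\times T\times T$ with $u\notin\{v,v'\}$ and $\dir(u,v)=\dir(u,v')$. If $v\neq v'$, then $u$ lies on the line through $v$ and $v'$. So there are at most $nk+k^2q\leq2nk$ such triples. Since $W$ is $C$-sparse, the Cauchy--Schwarz inequality gives
\[
\E Y\leq\sqrt{|W|\cdot4Cnk}\leq2Cn\sqrt k\leq\eta nk/2
\]
for large $q$.

Now change the sign of one direction $d$. The term of $Z_\tau(u,w)$ that belongs to $v$ is affected only if $\dir(u,v)=d$ or $\dir(w,\tau(v))=d$. For each $v\in T$ this happens for at most $2Cq$ pairs $(u,w)\in W$. Hence $Y$ changes by at most $4Ckq$. By Theorem~\ref{thm:mcdiarmid} with $t=\eta nk/2$,
\[
\Pr(Y\geq\eta nk)\leq\exp\Bigl(-\frac{\eta^2q^2}{32C^2(q+1)}\Bigr).\qedhere
\]
\end{proof}

\begin{theorem}[Transfer theorem]\label{thm:transfer}
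Fix $\eta\in(0,1)$. For almost all balanced signings $\sigma$, every partial injection $\varphi$ satisfies
\[
\err_\sigma(\varphi)\geq\tfrac12\tw(\varphi)-\eta n^2 .
\]
\end{theorem}
\begin{proof}
Set $C\coloneqq9/\eta^2$. For $M\in\cM$ let $W_M$ be the set of positions in which $M$ has an entry of at least $2\eta n/3$. There are $\exp(o(q))$ pairs consisting of a matrix $M\in\cM$ and a partial injection $\tau$ of rank at most $k$. By Lemma~\ref{lem:concentration} and a union bound, almost all balanced signings satisfy
\begin{equation}\label{eq:good}
\sum_{(u,w)\in W_M}|Z_\tau(u,w)|\leq\eta nk
\end{equation}
for all of these pairs for which $W_M$ is $C$-sparse. Fix such a signing $\sigma$, and let $\varphi\colon U\to V$ be any partial injection.

Set $K\coloneqq S_\sigma\Pi_\varphi S_\sigma$. By Lemma~\ref{lem:compression} there is $M\in\cM$ with $\|K-M\|_{\max}\leq\eta n/3$. By Lemma~\ref{lem:conference} the operator norm of $S_\sigma$ is $\sqrt n$, so that of $K$ is at most $n$. In particular, all rows and columns of $K$ have Euclidean length at most $n$. The entries of $K$ on $W_M$ are at least $\eta n/3$, and hence $W_M$ is $C$-sparse. Outside $W_M$ the entries of $K$ are at most $\eta n$, so by~\eqref{eq:ZleK}
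\begin{equation}\label{eq:outside}
Z_\varphi(u,w)\leq\eta n\qquad\text{for }(u,w)\notin W_M .
\end{equation}

By its definition, $Z_\varphi$ is a sum of $n$ matrices with entries in $\{-1,0,1\}$, one for each $v\in V$, where the matrix is zero for $v\notin U$. Lemma~\ref{lem:sampling} yields a restriction $\tau$ of $\varphi$ of rank at most $k$ such that
\begin{equation}\label{eq:inside}
Z_\varphi(u,w)\leq\eta n+\frac nk|Z_\tau(u,w)|\qquad\text{for all }u,w\in V.
\end{equation}
We bound the terms of~\eqref{eq:Zsum} by~\eqref{eq:inside} if $(u,\varphi(u))\in W_M$ and by~\eqref{eq:outside} otherwise. With~\eqref{eq:good} this gives
\[
\tw(\varphi)-2\err_\sigma(\varphi)\leq\eta n^2+\frac nk\sum_{(u,w)\in W_M}|Z_\tau(u,w)|\leq2\eta n^2 .\qedhere
\]
\end{proof}

The transfer theorem says nothing about maps that move only a few points. For these we will use the following estimate.

\begin{lemma}\label{lem:four}
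Fix $\eta>0$. For almost all balanced signings $\sigma$, all distinct two-element subsets $\{a,a'\}$ and $\{b,b'\}$ of $V$ satisfy
\[
\sum_{x\in V}S_\sigma(x,a)S_\sigma(x,a')S_\sigma(x,b)S_\sigma(x,b')\leq\eta n .
\]
\end{lemma}
\begin{proof}
Fix the two subsets and choose the signs independently. Some point occurs exactly once in the list $a,a',b,b'$. If $x$ lies on none of the at most six lines joining two distinct points of the list, then it sees distinct points of the list in distinct directions, and its term has expectation zero. So the sum has expectation at most $6q$. Changing one sign affects at most $4q$ terms and changes the sum by at most $8q$. By Theorem~\ref{thm:mcdiarmid}, the sum exceeds $\eta n$ with probability at most $\exp(-\Omega(q))$. There are at most $n^4$ choices for the subsets.
\end{proof}

Compression also shows that few signings give the same graph.

\begin{lemma}\label{lem:count}
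For every balanced signing $\sigma$ there are at most $\exp(O(k\ln q))$ balanced signings $\sigma'$ with $G_{\sigma'}\cong G_\sigma$.
\end{lemma}
\begin{proof}
If $\varphi$ is an isomorphism from $G_\sigma$ to $G_{\sigma'}$, then $S_\sigma\Pi_\varphi=\Pi_\varphi S_{\sigma'}$, and so $S_\sigma\Pi_\varphi S_{\sigma'}=n\Pi_\varphi-J$. The matrix $M\in\cM$ provided by Lemma~\ref{lem:compression} therefore has entries larger than $n/2$ exactly in the positions $(u,\varphi(u))$. Thus $M$ determines $\varphi$, and $\varphi$ and $\sigma$ determine $\sigma'$.
\end{proof}

\section{Affine planes without approximate dilatations}\label{sec:plane}

From now on $s$ is an odd prime power and $q=s^2$. We write $N(x)\coloneqq x^{s+1}$ for the norm from $\F_q$ to $\F_s$. Fix a set $R\subseteq\F_s\setminus\{0\}$ such that
\[
|R|=\lfloor s/8\rfloor\qquad\text{and}\qquad r^{-1}\notin R\ \text{ for all }r\in R .
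\]
Such a set exists because $\F_s\setminus\{0,1,-1\}$ splits into $(s-3)/2$ pairs $\{r,r^{-1}\}$. Note that $1\notin R$.

\paragraph*{Two projective planes.}
Let $\cP_0$ be the Desarguesian plane $\PG(2,q)$. Its points are the elements of $\F_q^2$ and the points $(m)$, for $m\in\F_q\cup\{\infty\}$, which form a line $L_\infty$. For all $m,c\in\F_q$ with $N(m)\in R$ we replace the line
\[
\{(x,mx+c)\colon x\in\F_q\}\cup\{(m)\}\qquad\text{by}\qquad\{(x,mx^s+c)\colon x\in\F_q\}\cup\{(m)\}.
\]
We call the latter set a \emph{new line} of \emph{type} $N(m)$. The result is a projective plane $\cP$ on the same points, an Andr\'e plane~\cite{Andre}. Indeed, for $r\in R$ the additive subgroups $y=mx$ with $N(m)=r$ partition the non-zero solutions of $N(y)=rN(x)$, and so do the subgroups $y=mx^s$ with $N(m)=r$. After the replacement we thus still have $q+1$ subgroups of $\F_q^2$ of order $q$ that pairwise intersect trivially. Their cosets form an affine plane, and $\cP$ is its completion. There are $(s+1)q$ new lines of each type, and $(1/8+O(1/s))n$ new lines in total.

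\paragraph*{Two affine planes.}
Since $1\notin R$, the set
\[
\ell\coloneqq\{(x,x)\colon x\in\F_q\}\cup\{(1)\}
\]
is a line of both planes. Let $\cA_0$ and $\cA$ be the affine planes obtained by deleting $\ell$ from $\cP_0$ and from $\cP$. They have the same point set $V$. In both of them we identify the direction of a line with the point in which it meets $\ell$. We write $\dir_0$ for directions in $\cA_0$, while $\dir$ and $\tw$ refer to $\cA$. If the line of $\cP$ through distinct points $u,v\in V$ is not new, then $\dir(u,v)=\dir_0(u,v)$.

A \emph{dilatation} is an element of $\PGL_3(q)$ that fixes $\ell$ pointwise. When $\cA_0$ is identified with $\AG(2,q)$, the dilatations are the maps $x\mapsto\lambda x+a$ with $\lambda\neq0$. Hence, if $\dir_0(u,v)=\dir_0(u',v')$, then some dilatation maps $u$ to $u'$ and $v$ to $v'$.

\paragraph*{Baer subplanes.}
By a \emph{Baer subplane} we mean the image of the point set of $\PG(2,s)$ under an element of $\PGL_3(q)$. We use the following standard facts.
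\begin{enumerate}
\item[(B1)] A line of $\cP_0$ meets a Baer subplane $B$ in at most $s+1$ points. If two distinct lines of $\cP_0$ each contain at least two points of $B$, then they intersect in a point of $B$.
\item[(B2)] Two distinct Baer subplanes have at most $s+2$ common points.
\end{enumerate}
To see (B2), recall that $\PGL_3$ of any field acts sharply transitively on the ordered quadrangles of its plane. So a quadrangle lies in only one Baer subplane. A set that contains no quadrangle lies on a line, with the possible exception of one point, and (B1) applies.

For $r\in R$ set $C_r\coloneqq\{(m)\colon m\in\F_q,\ N(m)=r\}$. If $L$ is a new line of type $r$, then
\[
B(L)\coloneqq L\cup C_r
\]
is a Baer subplane. Indeed, for $\omega\in\F_q\setminus\F_s$ the vectors $(1,m)$ and $(\omega,m\omega^s)$ form an $\F_s$-basis of the subgroup $y=mx^s$ and an $\F_q$-basis of $\F_q^2$. Moreover, the slopes $mx^{s-1}$ of the non-zero vectors in this subgroup are exactly the elements of norm $r$.

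\begin{lemma}\label{lem:dilatation}
Let $g$ be a dilatation other than the identity. For all but at most $(s+1)q$ new lines $L$, the set $g(L)$ meets every line of $\cP$ in at most $s+2$ points.
\end{lemma}
\begin{proof}
Call a new line $L$ \emph{exceptional} if $|g(L)\cap L'|>s+2$ for some line $L'$ of $\cP$. It suffices to show that all exceptional lines have the same type.

Let $L$ be exceptional of type $r$. Since $g(L)$ is contained in the Baer subplane $g(B(L))$, it follows from (B1) that $L'$ is new, say of type $r'$. By (B2) we have $g(B(L))=B(L')$. Both $L_\infty$ and $g(L_\infty)$ contain $s+1$ points of $B(L')$. Both also contain the point $(1)$, which is fixed by $g$ and does not belong to $B(L')$. By (B1) we conclude that
\[
g(L_\infty)=L_\infty\qquad\text{and}\qquad g(C_r)=C_{r'} .
\]

We use the coordinate $z=1/(m-1)$ on $L_\infty\setminus\{(1)\}$. In this coordinate $g$ acts as $z\mapsto\alpha z+\beta$ with $\alpha\neq0$. We have $(\alpha,\beta)\neq(1,0)$, since only the identity fixes two lines pointwise. The set $C_r$ has the equation $N(z+1)=rN(z)$. With $t\coloneqq1/(1-r)\in\F_s\setminus\{0,1\}$ this becomes
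\[
N(z+t)=t^2-t .
\]
A set $\{z\colon N(z-c)=\rho\}$ with $\rho\in\F_s\setminus\{0\}$ determines $c$, which is the sum of its $s+1$ elements, and hence it determines $\rho$. So with $t'\coloneqq1/(1-r')$ the equation $g(C_r)=C_{r'}$ implies
\begin{equation}\label{eq:circles}
t'=\alpha t-\beta\qquad\text{and}\qquad t'^2-t'=N(\alpha)(t^2-t).
\end{equation}

Suppose that exceptional lines of two different types exist. Then~\eqref{eq:circles} holds for two values of $t$, each with its own $t'\in\F_s$. The first equation gives $\alpha,\beta\in\F_s$, so $N(\alpha)=\alpha^2$. Substituting the first equation into the second, we obtain
\[
\alpha(2\beta+1-\alpha)\,t=\beta^2+\beta
\]
for both values of $t$. Hence $\beta\in\{0,-1\}$ and $\alpha=2\beta+1$. As $(\alpha,\beta)\neq(1,0)$, we get $\alpha=\beta=-1$. But then $t'=1-t$, that is, $r'=r^{-1}$. This contradicts the choice of $R$.
\end{proof}

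\begin{theorem}\label{thm:plane}
Fix $\delta>0$ and let $s$ be sufficiently large. If $\varphi\colon U\to V$ is a partial injection of $\cA$ without fixed points and $|U|\geq\delta n$, then $\tw(\varphi)>|U|^2/100$.
\end{theorem}
\begin{proof}
Suppose that $\tw(\varphi)\leq|U|^2/100$. Note that $q^{7/2}=o(|U|^2)$.

\medskip\noindent
\textbf{Claim:} There is a dilatation $g$ other than the identity that agrees with $\varphi$ on a set $U'\subseteq U$ with $|U'|\geq\frac25|U|-q$.

\medskip\noindent
\textit{Proof of the claim.}
Let $H$ be the graph on $U$ in which $u$ and $v$ are adjacent if $\dir_0(u,v)=\dir_0(\varphi(u),\varphi(v))$. If distinct points $u$ and $v$ are not adjacent in $H$, then $(u,v)$ is twisted, or $u$ and $v$ lie on a common new line, or $\varphi(u)$ and $\varphi(v)$ do. We apply Lemma~\ref{lem:mixing} to $U$ and to $\varphi(U)$, with $\cL$ the set of new lines. This shows that the average degree of $H$ is at least
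\[
\Bigl(1-\frac1{100}-\frac18-\frac18-o(1)\Bigr)|U|\geq\frac7{10}|U| .
\]
We have $\sum_{uv\in E(H)}(\deg u+\deg v)=\sum_u(\deg u)^2$. So by the Cauchy--Schwarz inequality, there is an edge $uv$ for which $\deg u+\deg v$ is at least twice the average degree. Its ends have at least $\frac25|U|$ common neighbors.

Let $g$ be a dilatation with $g(u)=\varphi(u)$ and $g(v)=\varphi(v)$. It is not the identity, since $\varphi(u)\neq u$. Let $w$ be a common neighbor that is not on the line of $\cA_0$ through $u$ and $v$. In $\cA_0$, both $g(w)$ and $\varphi(w)$ lie on the line through $\varphi(u)$ with direction $\dir_0(u,w)$ and on the line through $\varphi(v)$ with direction $\dir_0(v,w)$. These directions are different, so $g(w)=\varphi(w)$.\hfill$\lrcorner$

\medskip
By Lemma~\ref{lem:mixing}, the number of ordered pairs $(x,y)$ of distinct points of $U'$ that lie on a common new line is at least
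\[
\frac18|U'|^2-O(q^{7/2})\geq\Bigl(\frac1{50}-o(1)\Bigr)|U|^2 .
\]
We show that only $O(q^{7/2})$ of these pairs are not twisted. The at most $(s+1)q$ lines excluded in Lemma~\ref{lem:dilatation} carry $O(q^{7/2})$ pairs in total. Let $L$ be any other new line and let $x\in L\cap U'$. If $y\in L\cap U'$ and $(x,y)$ is not twisted, then $g(y)=\varphi(y)$ lies on the line of $\cA$ through $g(x)=\varphi(x)$ that is parallel to $L$. By Lemma~\ref{lem:dilatation} there are at most $s+2$ such points $y$. Summing over the $O(q^3)$ choices of $L$ and $x$ again gives $O(q^{7/2})$ pairs.

Altogether $\tw(\varphi)\geq(1/50-o(1))|U|^2$, which is a contradiction for large $s$.
\end{proof}

\begin{corollary}\label{cor:errors}
Fix $\delta\in(0,1)$. For almost all balanced signings $\sigma$ of $\cA$, every partial injection $\varphi\colon U\to V$ without fixed points and with $|U|\geq\delta n$ satisfies $\err_\sigma(\varphi)\geq|U|^2/300$.
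\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:plane} with Theorem~\ref{thm:transfer} for $\eta=\delta^2/600$.
\end{proof}

\section{The maximally asymmetric graphs}\label{sec:main}

We can now prove the main result. We say that a permutation $\pi$ of the vertices of a graph \emph{changes} an unordered pair $\{u,v\}$ if exactly one of $\{u,v\}$ and $\{\pi(u),\pi(v)\}$ is an edge.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/4]$ there is $s_0$ such that the following holds. If $s\geq s_0$ is an odd prime power and $n=s^4$, then there are at least $2^{(1-\eps)\sqrt n}$ pairwise non-isomorphic conference graphs $G$ on $n$ vertices with all of the following properties.
\begin{enumerate}
\item\label{itm:partial} Every partial automorphism of rank at least $(1/4+\eps)n$ is a restriction of the identity or of a transposition.
\item\label{itm:depth} $\dep(G)=(n-1)/2$.
\item\label{itm:robust} Every permutation that moves exactly $h\geq2$ vertices changes at least $\max\{n-1,\,hn/2400\}$ pairs.
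\item\label{itm:asym} $\asym(G)=(n-1)/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cA$ be the plane of order $q=s^2=\sqrt n$ from Section~\ref{sec:plane}, and set $\delta\coloneqq\eps/2$. Almost all balanced signings satisfy the conclusions of Corollary~\ref{cor:errors} and of Lemma~\ref{lem:four} with $\eta=\delta$. There are $2^{(1-o(1))q}$ such signings. By Lemmas~\ref{lem:conference} and~\ref{lem:count} they yield $2^{(1-o(1))q}$ non-isomorphic conference graphs. Let $\sigma$ be one of these signings, and write $G\coloneqq G_\sigma$ and $S\coloneqq S_\sigma$.

\medskip
(\textit{Part~\ref{itm:partial}}):
Let $\varphi$ be a partial automorphism. Its restriction to the vertices that it moves has no fixed points and no errors. By Corollary~\ref{cor:errors}, it follows that $\varphi$ moves fewer than $\delta n$ vertices.

Consider the sets $\{a,\varphi(a)\}$ for the moved vertices $a$. If there is at most one such set, then $\varphi$, being injective, is a restriction of the identity or of a transposition. Otherwise let $\{a,a'\}$ and $\{b,b'\}$ be two different ones. Every vertex $x$ fixed by $\varphi$ lies outside both sets and satisfies $S(x,a)=S(x,a')$ and $S(x,b)=S(x,b')$. So the number of fixed vertices is at most
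\[
\frac14\sum_{x\in V}\bigl(1+S(x,a)S(x,a')\bigr)\bigl(1+S(x,b)S(x,b')\bigr)\leq\frac{n-2+\delta n}{4},
\]
where we use Lemmas~\ref{lem:conference} and~\ref{lem:four}. The rank of $\varphi$ is then less than $(1/4+\delta/4+\delta)n<(1/4+\eps)n$.

\medskip
(\textit{Part~\ref{itm:depth}}):
By Part~\ref{itm:partial}, a non-trivial partial automorphism of rank at least $n/2$ is a restriction of a transposition $(u\ v)$ and is defined on $u$ or on $v$. Its domain cannot contain any of the $\Delta_{uv}=(n-1)/2$ other vertices that are adjacent to exactly one of $u$ and $v$. Hence every non-trivial partial automorphism has rank at most $(n+1)/2$. Together with~\eqref{eq:upper} this gives the claim.

\medskip
(\textit{Part~\ref{itm:robust}}):
Let $\pi$ move exactly $h$ vertices. If $h\geq n/4$, then we apply Corollary~\ref{cor:errors} to the restriction of $\pi$ to these vertices. It shows that $\pi$ changes at least $h^2/600\geq hn/2400$ unordered pairs of moved vertices. For large $n$ this exceeds $n-1$.

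Now let $h<n/4$, and let $u$ be a moved vertex. Among the $(n-1)/2$ vertices $x\notin\{u,\pi(u)\}$ with $S(x,u)\neq S(x,\pi(u))$, at most $h-2$ are moved. For each of the others, $\pi$ changes the pair $\{u,x\}$. Each of these pairs contains only one moved vertex, so $\pi$ changes at least
\begin{equation}\label{eq:small}
h\Bigl(\frac{n+3}{2}-h\Bigr)
\end{equation}
pairs. This is at least $hn/4$. It is also increasing in $h$ for $h\leq n/4$, and it equals $n-1$ for $h=2$.

\medskip
(\textit{Part~\ref{itm:asym}}):
Suppose that $G'$ is obtained from $G$ by editing $e$ pairs and that $\pi$ is a non-trivial automorphism of $G'$. If $\pi$ changes a pair in $G$, then this pair or its image has been edited. So $\pi$ changes at most $2e$ pairs in $G$, and Part~\ref{itm:robust} gives $e\geq(n-1)/2$. The reverse inequality is~\eqref{eq:upper}.
\end{proof}

\begin{corollary}\label{cor:even}
Let $s$ be a sufficiently large odd prime power and let $n'\in\{s^4-1,s^4\}$. Among the graphs on $n'$ vertices, both the largest degree of asymmetry and the largest asymmetric depth equal $\lfloor(n'-1)/2\rfloor$.
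\end{corollary}
\begin{proof}
The upper bounds follow from~\eqref{eq:upper}, and the case $n'=s^4$ is Theorem~\ref{thm:main}. Let $G$ be one of the graphs on $n=s^4$ vertices from the proof of that theorem, and let $x$ be a vertex. A non-trivial partial automorphism of $G-x$ is also one of $G$, so it has rank at most $(n+1)/2$. Hence $\dep(G-x)\geq(n-3)/2$.

For a permutation of the vertices of $G-x$ that moves $h\geq2$ vertices, we repeat the proof of Part~\ref{itm:robust}. The case $h\geq n/4$ is unaffected. For $h<n/4$ we lose at most one pair for each moved vertex, so~\eqref{eq:small} becomes $h(\frac{n+1}{2}-h)\geq n-3$. As in Part~\ref{itm:asym}, it follows that $\asym(G-x)\geq(n-3)/2$.
\end{proof}

\section{Further research}

Equality in~\eqref{eq:upper} requires a conference graph, and it would be interesting to know whether it is attained for every sufficiently large order for which a conference graph exists. Our method does not reach the orders $p$ and $p^2$ for primes $p$: the only known planes of prime order are Desarguesian, and all their graphs $G_\sigma$ admit translations. Our signings are random, and we do not know an explicit family of signings with the properties in Theorem~\ref{thm:main}. Finally, we have not tried to optimize $s_0$, and the smallest order of a graph with degree of asymmetry $(n-1)/2$ remains to be determined.

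\end{document}
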